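\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\dom}{{\partial\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\Lv}{\mathcal L}
\newcommand{\f}{\mathbf f}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}

\title{Constructive description of Hardy--Sobolev spaces\\ in convex domains and in domains of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Om\subset\C^n$ be a bounded Runge domain that is smooth and pseudoconvex of finite type, or smooth and convex of any type, or strictly pseudoconvex of class $C^2$. For all $0<p<\infty$ and $l\in\mathbb N$ we show that a Hardy class function $f$ has its derivatives of order $l$ in $H^p(\Om)$ exactly when
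\[
\Big(\sum_{k\ge1}2^{2lk}|f-P_k|^2\Big)^{1/2}\in L^p(\dom)
\]
for some polynomials $P_k$ of degree at most $2^k$. All holomorphic Triebel--Lizorkin and Besov spaces of positive smoothness, H\"older classes included, are described in the same way. For $p=2$ a \L ojasiewicz--Siciak condition on a $C^2$ domain suffices. We also give a smooth pseudoconvex Runge domain in which the description fails for every $p$.
\end{abstract}

\section{Introduction}

A theorem of Jackson--Bernstein type identifies a smoothness class with a rate of polynomial approximation. E.~M.~Dyn'kin \cite{D81} proved such theorems for Sobolev and Besov classes in planar domains. In $\C^n$, N.~A.~Shirokov treated H\"older classes in strictly pseudoconvex domains \cite{Sh89} and in a special class of convex domains \cite{Sh06}. A.~Rotkevich described Besov spaces with $p,q\ge1$ in strictly pseudoconvex domains \cite{R19}, and Hardy--Sobolev spaces in \cite{R16,R20}. These results concern domains with the following property, which is clearly necessary for a Jackson theorem in the uniform norm.

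\begin{definition}
A bounded domain $\Om$ is a \emph{Runge domain} if each function holomorphic near $\overline\Om$ is a uniform limit of polynomials on $\overline\Om$.
\end{definition}

The closest result to ours is the main theorem of \cite{R20}. It gives the description stated in the abstract for strictly pseudoconvex Runge domains of class $C^2$, for $1<p<\infty$ and integer $l$. Our Theorem~\ref{thm:main} covers all $p>0$ and all real orders of smoothness $s>0$, in Runge domains of three classes:
\begin{itemize}
\item[(I)] strictly pseudoconvex domains with $C^2$ boundary;
\item[(II)] smooth pseudoconvex domains of finite D'Angelo type, in any dimension;
\item[(III)] smooth convex domains, with no condition on the type (these are always Runge).
\end{itemize}
In particular, holomorphic H\"older functions of order $s$ in these domains are uniformly approximated by polynomials of degree $N$ with error $O(N^{-s})$. Theorem~\ref{thm:two} treats $p=2$ under a single condition, called (A) below. It holds for all convex $C^2$ domains and for all Runge domains with a plurisubharmonic $C^2$ defining function. Theorem~\ref{thm:worm} shows that the extension to all smooth pseudoconvex Runge domains is false. We do not decide whether (A) is necessary, or whether it suffices when $p\ne2$.

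The proof in \cite{R20} approximates an explicit reproducing kernel by polynomials. Instead, we approximate the unit normal by a nearly holomorphic function on Webster's lift of the boundary \cite{W78}. This function serves as the symbol of an operator that removes the frequencies of $f$ above $N$. The outcome is holomorphic up to an error so small that $L^2$ estimates turn it into a polynomial, whatever the value of $p$. We use almost analytic extensions in the spirit of \cite{D81,MS75}, and the Gaussian integrals of Baouendi and Treves \cite{BT81}. In class (II) we rely on Catlin's work \cite{C84,C87}, with an induction modelled on Kohn's multiplier procedure \cite{K79}. In class (III) we combine the barriers of Nesterov and Nemirovskii \cite{NN94} with a change of weight due to Berndtsson and Charpentier \cite{BC00}.

\section{Main notations and definitions}

Throughout, $\Om\subset\C^n$ is a bounded domain with $C^2$ boundary, and ``smooth'' means $C^\infty$. Let $\rho$ be the signed distance to $\dom$, negative in $\Om$, and let $\Om_t=\{\rho<t\}$. The outer unit normal is $\nu(\zeta)$, and $\zeta_t=\zeta+t\nu(\zeta)$. We put $\scp{\xi}{w}=\sum\xi_jw_j$ and $\Lv u(Y)=\sum\partial_j\dbar_ku\,Y_j\overline Y_k$. Volume and surface measure are $d\mu$ and $d\sigma$. The signs $\lesssim$ and $\asymp$ denote inequalities up to constants, and $O(\eps^\infty)$ means $O(\eps^L)$ for every $L$.

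We use two forms of H\"ormander's estimate (\cite[Theorem 4.4.2]{H90}, \cite{De82}). Let $g$ be a $\dbar$-closed $(0,1)$-form on a pseudoconvex open set. For plurisubharmonic $\varphi$, the equation $\dbar u=g$ has a solution with
\begin{equation}\label{H1}
\int|u|^2e^{-\varphi}(1+|z|^2)^{-2}d\mu\le\int|g|^2e^{-\varphi}d\mu .
\end{equation}
If $\varphi$ is smooth and strictly plurisubharmonic, and $|\cdot|_\varphi$ is the norm dual to $(\Lv\varphi)^{1/2}$, it has a solution with
\begin{equation}\label{H2}
\int|u|^2e^{-\varphi}d\mu\le\int|g|_\varphi^2e^{-\varphi}d\mu .
\end{equation}

\subsection{Hardy spaces and maximal functions}

The space $H^p(\Om)$ consists of the holomorphic functions whose norms in $L^p(\dom_t)$ stay bounded as $t\uparrow0$. The Hardy--Sobolev space $H^l_p(\Om)$ consists of those $f$ with $\partial^\alpha f\in H^p(\Om)$ for $|\alpha|=l$. Put $M_rh=(M|h|^r)^{1/r}$, where $M$ is the maximal operator over Euclidean balls in $\dom$.

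A function $f\in H^p$ has nontangential limits almost everywhere, and for finite $r\le p$ the function $|f|^r$ is majorized by the Poisson integral of its boundary values \cite{St72}. The Poisson kernel is $O(|\rho(z)||z-\zeta|^{-2n})$. Hence $|f|\lesssim|\rho|^{-a}$ with $a=(2n-1)/p$, and
\begin{equation}\label{poisson}
|f(z)|\lesssim\big(|z-\zeta|/|\rho(z)|\big)^{(2n-1)/r}M_rf(\zeta),\qquad z\in\Om,\ \zeta\in\dom .
\end{equation}

Let $0<q\le\infty$. By $\X$ we denote one of the following spaces of sequences of functions on $\dom$:
\[
L^p(\ell^q),\quad 0<p<\infty,\qquad\text{or}\qquad \ell^q(L^p),\quad 0<p\le\infty .
\]
For $r<\min(p,q)$ and $c>0$ the maps
\begin{equation}\label{ops}
(h_k)\mapsto(M_rh_k),\qquad (h_k)\mapsto\Big(\sum_j2^{-c|j-k|}|h_j|\Big)
\end{equation}
are bounded on $\X$. For the first this is the Fefferman--Stein theorem \cite{FS71}. The second is a geometric series of shifts.

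\subsection{Spaces of smooth holomorphic functions}

Let $s>0$ and $m=\lceil s\rceil+1$, and fix a large $k_0$. For $k\ge k_0$ and $f$ holomorphic in $\Om$ set
\[
\Lambda_k=\{2^{-k-1}\le-\rho\le2^{-k}\},\qquad
g_k(\zeta)=2^{-km}\sup\{|\nabla^mf(z)|:z\in\Lambda_k,\ |z-\zeta|\le2^{1-k}\}.
\]

\begin{definition}
We write $f\in A^s_\X(\Om)$ if $(2^{ks}g_k)\in\X$.
\end{definition}

These are the holomorphic Triebel--Lizorkin and Besov spaces. For $\X=\ell^\infty(L^\infty)$ the condition is $|\nabla^mf|\lesssim|\rho|^{s-m}$, which defines the H\"older--Zygmund class. Moreover,
\begin{equation}\label{HS}
A^l_{L^p(\ell^2)}(\Om)=H^l_p(\Om),\qquad l\in\mathbb N,\ 0<p<\infty .
\end{equation}
Indeed, $(\sum2^{2kl}g_k^2)^{1/2}$ lies, up to constants, between two truncated area integrals of $\nabla^lf$ with different apertures. The area integral of a harmonic function is in $L^p$ exactly when its nontangential maximal function is \cite{Da80}. For a holomorphic function the latter is equivalent to membership in $H^p$, by \eqref{poisson}.

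If $z\in\Lambda_k$, then $2^{-km}|\nabla^mf(z)|\le g_k$ on the boundary ball of radius $2^{-k}$ about the point nearest to $z$. Therefore
\begin{equation}\label{peetre}
2^{-km}|\nabla^mf(z)|\lesssim(2^k|z-\zeta|)^{(2n-1)/r}M_rg_k(\zeta),\qquad z\in\Lambda_k,\ \zeta\in\dom .
\end{equation}
Let $T_{\zeta,k}$ be the Taylor polynomial of $f$ of degree $m-1$ at $\zeta_{-2^{-k}}$. Taylor's formula along the normal gives
\begin{equation}\label{taylor}
|f(\zeta_{-t})-T_{\zeta,k}(\zeta_{-t})|\lesssim\sum_{j\ge k}g_j(\zeta),\qquad 0<t\le2^{-k}.
\end{equation}
For $f\in A^s_\X$ we have $\|g_j\|_p\lesssim2^{-js}$. So \eqref{taylor} with $k=k_0$ shows that $A^s_\X\subset H^p$.

\section{Two conditions on the domain}

The first condition is a form of the \L ojasiewicz--Siciak inequality with exponent one. Its relation to Jackson's inequality in the plane is studied in \cite{BE13}.
\begin{itemize}
\item[(A)] There is a continuous plurisubharmonic function $V$ on $\C^n$ with $V(z)\asymp\log(1+\dist(z,\Om))$.
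\end{itemize}
We normalize it so that $V\ge\min(\rho,1)$.

The second condition concerns the lift
\[
\Gamma=\big\{\hat\zeta=(\zeta,[\overline{\nu(\zeta)}]):\zeta\in\dom\big\}\subset\C^n\times\mathbb{CP}^{n-1}.
\]
This is a $C^1$ manifold of real dimension $2n-1$ in a manifold of complex dimension $2n-1$. We use the Euclidean and Fubini--Study metrics on the two factors.

\begin{definition}
A function $u$ depending on a small parameter $\eps$ is \emph{admissible} if there is $K$ with the following two properties. In the $\eps^K$-neighbourhood of $\Gamma$ the function is defined and $|u|\le\eps^{-K}$. On each ball of radius $\eps^K$ centred on $\Gamma$, its uniform distance from the holomorphic functions is $O(\eps^\infty)$. Here $K$ and all constants must be independent of the ball and of any further parameters.
\end{definition}

Admissibility is preserved by products, by sums of $\eps^{-O(1)}$ terms, and by replacing $\eps$ with a power of $\eps$. By Cauchy's estimates, after increasing $K$ the oscillation of $u$ on these balls is less than any prescribed power of $\eps$.
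\begin{itemize}
\item[(B)] There is an admissible $\C^n$-valued function $v$ with $|v(\hat\zeta)-\nu(\zeta)|\le\eps$ for $\zeta\in\dom$.
\end{itemize}

\begin{theorem}\label{thm:AB}
Runge domains of classes {\rm(I)--(III)} satisfy {\rm(A)} and {\rm(B)}.
\end{theorem}

We prove (A) now and postpone (B) to Section~\ref{sec:normal}. Near a smooth pseudoconvex boundary one has
\begin{equation}\label{levi}
\Lv\rho(Y)\ge-C\big(|\rho||Y|^2+|Y||\scp{\partial\rho}{Y}|\big).
\end{equation}
In class (II) there are also an integer $T\ge2$ and, for all small $\delta$, smooth functions $\lambda_\delta$ such that
\begin{equation}\label{catlin}
0\le\lambda_\delta\le1,\qquad\Lv\lambda_\delta(Y)\ge\delta^{-2/T}|Y|^2\qquad\text{on }\{|\rho|<\delta\}.
\end{equation}
Catlin \cite[Theorem 9.2]{C87} provides such functions locally on $\{-\delta<\rho<0\}$. A translation in a normal direction makes the strip two-sided. The local functions are then combined as $\sum\theta_i^2e^{\lambda_i}$ with fixed cutoffs $\theta_i$, using $\Lv(\theta^2e^\lambda)(Y)\ge e^\lambda(\theta^2\Lv\lambda(Y)-C|Y|^2)$. Constants are absorbed by increasing $T$.

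\begin{lemma}\label{lm:A}
Let $\Om$ be a Runge domain. If $\Om$ is convex, or has a defining function plurisubharmonic near $\dom$ (as in class {\rm(I)}), or is of class {\rm(II)}, then {\rm(A)} holds.
\end{lemma}

\begin{proof}
We first find a continuous plurisubharmonic $u\asymp\dist(\cdot,\Om)$ near $\overline\Om$. In the first case take the distance itself. In the second take the positive part of the defining function. In the third let $\eta=1/T$, and choose a smooth $\psi$ equal to $0$ on $[1/2,2]$ and to $-2$ near $1/4$ and $4$. For small dyadic $\delta$ put
\[
u_\delta=\rho+C_1\rho^{1+\eta}+\delta^{1+\eta}\big(\lambda_{4\delta}+\psi(\rho/\delta)\big)\qquad\text{on }\{\delta/4<\rho<4\delta\}.
\]
By \eqref{levi} and \eqref{catlin}, when $\delta$ is small in terms of $C_1$,
\[
\Lv u_\delta(Y)\ge c\delta^{1-\eta}|Y|^2+(cC_1-C)\delta^{\eta-1}|\scp{\partial\rho}Y|^2-C|Y||\scp{\partial\rho}Y| .
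\]
This is nonnegative if $C_1$ is large. Near the ends of its strip, $u_\delta$ is smaller than another $u_{\delta'}$. Thus $u=\max_\delta u_\delta\asymp\rho$, extended by zero to $\overline\Om$, is as required.

The sublevel sets of $u$ form a basis of pseudoconvex neighbourhoods of $\overline\Om$. So for $z^0\notin\overline\Om$ we can solve $\sum(z_j-z_j^0)h_j=1$ holomorphically near $\overline\Om$. Approximating the $h_j$ by polynomials, we get a polynomial that equals $1$ at $z^0$ and is small on $\overline\Om$. Fix a small $t>0$. By compactness there are finitely many polynomials $Q_i$ such that $U=C\max\log|Q_i|$ is negative on $\overline\Om$ and exceeds $u+1$ on $\dom_t$. Put $V=\max(u,U)$ in $\Om_t$ and $V=\max(U,1,\log|cz|)$ elsewhere, with $c>0$ small.
\end{proof}

For later use fix $\chi\in C_0^\infty(\C)$ such that $\chi(\tau)=1$ for $|\tau|\le1$, $\chi(\tau)=0$ for $|\tau|\ge2$, and $\dbar\chi$ vanishes to infinite order on $\R$.

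\section{Almost holomorphic continuation and construction of polynomials}

In this section $\Om$ satisfies (A) and (B), $f\in A^s_\X(\Om)$, $N=2^k$ is large, and $R=N^{1/3}$. Recall that $|f|\lesssim|\rho|^{-a}$. The construction involves two large numbers: $B$, which is chosen first, and an integer $J$, which is chosen second. Constants may depend on $f$, $B$ and $J$, but the exponents in $N^{O(1)}$ do not depend on $J$. We write $x\approx y$ if $|x-y|\lesssim N^{-L}$ with $L\to\infty$ as $J\to\infty$. Put $d=BN^{-1}\log N$.

Given $\zeta\in\dom$, we use unitary coordinates in which $\nu(\zeta)=(0,\dots,0,1)$. We write $w=(w',w_n)=N(z-\zeta)$, regard $f$ also as a function of $w$, and denote the dual coordinates by $\xi=(\xi',\tau)$. Then
\begin{equation}\label{flat}
N\rho=\RE w_n+o(1),\qquad |w|\lesssim R .
\end{equation}
Let $I_\zeta$ be the segment $\{\xi'=0,\ 0\le\tau\le\log^2N\}$.

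\subsection{Local continuation}

The first lemma allows us to check identities for $f$ on exponentials.

\begin{lemma}\label{lm:exp}
Let $\omega$ be a measure of variation $\lesssim N^{O(1)}$ carried by the set
\[
\{|w|\le2nN^{1/4},\ \RE w_n\le-3/4\}.
\]
Suppose that $\hat\omega(\xi)=\int e^{\scp\xi w}d\omega\approx0$ for $\dist(\xi,I_\zeta)\le1/R$. Then $\int f\,d\omega\approx0$.
\end{lemma}

\begin{proof}
By \eqref{flat}, $f$ is holomorphic and $O(N^a)$ where all $|w_j|\le R$ and $\RE w_n\le-1/2$. Fix $L$ and expand $f$ in powers of $w'$ up to order $L-1$. On the support of $\omega$ the remainder is $O(N^{a-L/12})$. Represent each coefficient by Cauchy's formula in $\{|u|\le R,\ \RE u\le-1/2\}$. On the circular and on the straight part of the contour we have, respectively,
\[
\frac1{u-w_n}=\sum_{j<L}\frac{w_n^j}{u^{j+1}}+O(N^{-L/12}),\qquad
\frac1{u-w_n}=\int_0^{L\log N}e^{\tau(w_n-u)}d\tau+O(N^{-L/4}).
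\]
Thus, up to $O(N^{a+1-L/12})$, the function $f$ is a superposition of functions $w^\beta e^{\tau w_n}$ with $|\beta|<2L$ and $0\le\tau\le L\log N$. The total mass of the coefficients is $O(N^{a+1+L})$. The integral of $w^\beta e^{\tau w_n}$ is $\partial^\beta\hat\omega(0,\tau)$, which is $\approx0$ by Cauchy's estimates. It remains to take first $L$ and then $J$ large.
\end{proof}

Apply (B) with $\eps=N^{-\kappa}$, where $\kappa>0$ is small. On the ball of radius $N^{-1/10}$ about $\hat\zeta$ we obtain a holomorphic map $v_\zeta$ with
\[
v_\zeta=v+O(N^{-\infty}),\qquad v_\zeta=\nu(\zeta)+O(N^{-\kappa}).
\]
For $|z-\zeta|\le2d$ and $\xi$ within $N^{-1/8}$ of the line $\R\overline{\nu(\zeta)}$, define
\[
S_\zeta(z,\xi)=\chi\big(\scp{\xi}{v_\zeta(z,[\xi])}\big)\ \text{ if }|\xi|\ge1/2,\qquad S_\zeta(z,\xi)=1\ \text{ otherwise}.
\]
This symbol equals $1$ for $|\xi|\le3/4$ and $0$ for $|\xi|\ge3$. Its derivatives of order $j$ are $O(N^{j/10})$. On its support the argument of $\chi$ has imaginary part $O(N^{-\kappa})$. Hence $\dbar S_\zeta$, taken in both variables, is $O(N^{-\infty})$ together with all its derivatives. Put
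\begin{gather}
b(\xi)=S_\zeta(z,\xi)e^{N\scp\xi{z-\zeta}},\qquad
K_\alpha(t)=\frac1{2\pi\alpha!}\int_\R\partial_{\xi'}^\alpha b(0,\tau)\,e^{\tau(1-it)}d\tau,\notag\\
F_\zeta(z)=\sum_{|\alpha|<J}\int_{|t|\le N^{1/4}}K_\alpha(t)\,\partial_{w'}^\alpha f(0,-1+it)\,dt .\label{F}
\end{gather}

\begin{lemma}\label{lm:F}
Let $|z-\zeta|\le2d$, and let $J$ be large. Then
\begin{enumerate}
\item $|F_\zeta(z)|\lesssim N^{a+1}e^{3N|z-\zeta|}$ and $\dbar F_\zeta(z)=O(N^{-\infty})$;
\item $F_\zeta(z)\approx F_{\zeta'}(z)$ if $\zeta'\in\dom$ and $|z-\zeta'|\le2d$;
\item $|F_\zeta(z)-f(z)|\lesssim N^{a+1-B/4}$ if $\rho(z)\le-d/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integration by parts gives, for every $j$,
\[
|K_\alpha(t)|\lesssim N^{|\alpha|/8}e^{3N|z-\zeta|}(1+N^{-1/8}|t|)^{-j}.
\]
Express $\partial^\alpha_{w'}f$ by Cauchy's formula on the torus of radii $N^{1/4}$. Then $F_\zeta(z)=\int f\,d\omega_\zeta$, where $\omega_\zeta$ lies on $\RE w_n=-1$ and has variation $\lesssim N^{1/4}e^{3N|z-\zeta|}$. Since $\dbar_zK_\alpha=O(N^{-\infty})$, the first assertion follows.

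The transform of this measure is
\[
\hat\omega_\zeta(\xi)=\sum_{|\alpha|<J}(\xi')^\alpha\int_{|t|\le N^{1/4}}K_\alpha(t)e^{\tau(-1+it)}dt .
\]
By Fourier inversion and the estimate of $\dbar S_\zeta$, the derivatives of $\hat\omega_\zeta-b$ of order less than $J$ are $O(N^{-\infty})$ on $I_\zeta$. Within distance $2/R$ of $I_\zeta$, those of order $J$ are $\lesssim N^{O(1)+J/4}$. Taylor's formula yields
\begin{equation}\label{symbol}
|\hat\omega_\zeta(\xi)-b(\xi)|\lesssim N^{O(1)-J/12},\qquad\dist(\xi,I_\zeta)\le2/R .
\end{equation}

In the second assertion $|\zeta-\zeta'|\le4d$, so $\omega_{\zeta'}$ is also carried by the set in Lemma~\ref{lm:exp}. If $\dist(\xi,I_\zeta)\le1/R$, then $\dist(\xi,I_{\zeta'})\le2/R$, $|e^{N\scp\xi{\zeta-\zeta'}}|\asymp1$, and $S_\zeta-S_{\zeta'}=O(N^{-\infty})$. By \eqref{symbol} for both points, Lemma~\ref{lm:exp} applies to $\omega_\zeta-\omega_{\zeta'}$.

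For the third assertion, repeat the construction with $b$ replaced by the function equal to $(1-S_\zeta)e^{N\scp\xi{z-\zeta}}$ for $\RE\tau>0$ and to zero otherwise. On the real axis it vanishes, with all derivatives, for $\tau\le3/4$, and by \eqref{flat} the exponential factor is at most $N^{-B\tau/3}$ for $\tau\ge0$. The resulting measure $\tilde\omega$ has variation $\lesssim N^{1-B/4}$ and satisfies the analogue of \eqref{symbol}. Apply Lemma~\ref{lm:exp} to $\omega_\zeta+\tilde\omega$ minus the unit mass at $z$.
\end{proof}

\subsection{Passage to polynomials}

\begin{lemma}\label{lm:P}
For suitable $B$ and $J$ there is a polynomial $\Pi_k$ of degree $O(N)$ such that
\[
\Pi_k(\zeta)=F_\zeta(\zeta)+O(N^{-s-1}),\qquad\zeta\in\dom .
\]
\end{lemma}

\begin{proof}
Choose a finite $1/N$-net in $\dom$, and let $\zeta(z)$ be the first of its points nearest to $z$. Put $F=f$ where $\rho<-d$, $F(z)=F_{\zeta(z)}(z)$ where $|\rho|\le d$, and $F=0$ where $\rho>d$. Let $\f$ be the convolution of $F$ with a radial mollifier of radius $1/N$.

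By Lemma~\ref{lm:F}, on each ball of radius $1/N$ contained in $\Om_d$ the function $F$ differs by $O(N^{a+1-B/4})$ from $f$ or from a single $F_\zeta$. Hence $|\dbar\f|\lesssim N^{a+2-B/4}$ where $\rho<d-1/N$. Also $\f(\zeta)\approx F_\zeta(\zeta)$ on $\dom$, by the Cauchy--Pompeiu formula on the complex lines through $\zeta$. Where $|\rho-d|\le1/N$ we have $|\dbar\f|\lesssim N^{a+2+3B}$ and $e^{-4NV}\lesssim N^{-4B}$. Altogether,
\[
|\dbar\f|\,e^{-4NV}\lesssim N^{a+2-B/4}\qquad\text{on }\C^n .
\]

Solve $\dbar u=\dbar\f$ in $\C^n$ by \eqref{H1} with $\varphi=8NV$. The entire function $\Pi_k=\f-u$ is square integrable with a weight $(1+|z|)^{-CN}$, so it is a polynomial of degree $O(N)$. On the ball $U$ of radius $1/N$ about $\zeta\in\dom$ we have $NV\lesssim1$. The standard interior estimate gives
\[
|u(\zeta)|\lesssim N^n\|u\|_{L^2(U)}+N^{-1}\sup_U|\dbar u|\lesssim N^{n+a+2-B/4}.
\]
Take $B=4(n+a+s+3)$, and then take $J$ large.
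\end{proof}

\begin{theorem}\label{thm:direct}
For every $r>0$ we have, almost everywhere on $\dom$,
\[
|f-\Pi_k|\lesssim\sum_{j\ge k-1}M_rg_j+e_k,\qquad\text{where }\ \|e_k\|_p\lesssim2^{-k(s+1/5)}.
\]
\end{theorem}

\begin{proof}
Consider \eqref{F} at $z=\zeta$. Away from $\tau=0$ we have $b(\xi)=\chi(\tau h(\xi'/\tau))$, where $h$ is holomorphic and bounded on a ball of radius $\asymp N^{-1/10}$. So differentiating $\partial^\alpha_{\xi'}b(0,\tau)$ in $\tau$ costs no power of $N$. Consequently the functions $N^{-|\alpha|/8}K_\alpha$ are bounded in the Schwartz class.

\emph{The term with $\alpha=0$.} Since $b=1$ near the origin, $\int_\R K_0(t)Q(-1+it)\,dt=Q(0)$ for every polynomial $Q$. The points $w=(0,-1+it)$ with $|t|\le N^{1/4}$ lie in $\Lambda=\Lambda_{k-1}\cup\Lambda_k$. By Taylor's formula and \eqref{peetre}, at these points
\[
|f-T_{\zeta,k}|\lesssim(1+|t|)^{m+(2n-1)/r}(M_rg_{k-1}+M_rg_k)(\zeta).
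\]
Hence this term equals $T_{\zeta,k}(\zeta)+O\big((M_rg_{k-1}+M_rg_k)(\zeta)\big)+O(N^{-\infty})$. By \eqref{taylor}, $|T_{\zeta,k}(\zeta)-f(\zeta)|\lesssim\sum_{j\ge k}M_rg_j(\zeta)$ almost everywhere.

\emph{The terms with $\alpha\ne0$.} Now $\partial_{\xi'}^\alpha b(0,\tau)=0$ for $|\tau|\le3/4$. So $N^{-|\alpha|/8}K_\alpha$ is the $m$-th derivative of a function that is also bounded in the Schwartz class. Integrate by parts $m$ times; the boundary terms are $O(N^{-\infty})$. For $p<\infty$, bound $\partial_{w'}^\alpha\partial_{w_n}^mf(0,-1+it)$ by $CR^{-|\alpha|}$ times the $L^p$ mean of $\partial^m_{w_n}f$ over the polydisc of radii $(R,\dots,R,1/4)$ about that point. This polydisc lies in $\Lambda$ by \eqref{flat}. Since $1/3-1/8>1/5$, these terms contribute $O(N^{-1/5}E(\zeta))+O(N^{-\infty})$, where
\[
E(\zeta)^p=\frac{N^{2n}}{R^{2n-2}}\int_{\Lambda\cap\{|z-\zeta|\le nR/N\}}\frac{|N^{-m}\nabla^mf(z)|^p\,d\mu(z)}{\big(1+N|\scp{\overline{\nu(\zeta)}}{z-\zeta}|\big)^2}.
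\]
In the denominator we may replace $\nu(\zeta)$ by the normal at the boundary point nearest to $z$, because $R^2\le N$. For fixed $z$, the reciprocal of the denominator therefore has integral $O((R/N)^{2n-2}N^{-1})$ over the relevant $\zeta$. Thus
\[
\|E\|_p^p\lesssim N\int_\Lambda|N^{-m}\nabla^mf|^pd\mu\lesssim\|g_{k-1}\|_p^p+\|g_k\|_p^p\lesssim N^{-sp}.
\]
For $p=\infty$ take $E=N^{-m}\sup_\Lambda|\nabla^mf|\lesssim N^{-s}$. Lemma~\ref{lm:P} completes the proof, with $e_k=N^{-1/5}E+N^{-s-1}$.
\end{proof}

\section{Constructive description of Hardy--Sobolev spaces}

\begin{theorem}\label{thm:main}
Let $\Om$ be a Runge domain of class {\rm(I)}, {\rm(II)} or {\rm(III)}, or any $C^2$ domain satisfying {\rm(A)} and {\rm(B)}. Let $s>0$, and let $f\in H^{p_0}(\Om)$ for some $p_0>0$. Then $f\in A^s_\X(\Om)$ if and only if there are polynomials $P_k$ with $\deg P_k\le2^k$ and
\begin{equation}\label{main}
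\big(2^{ks}(f-P_k)\big)_k\in\X .
\end{equation}
In particular, for $0<p<\infty$ and $l\in\mathbb N$, we have $f\in H^l_p(\Om)$ if and only if there are polynomials of these degrees with
\[
\int_\dom\Big(\sum_{k\ge1}2^{2lk}|f-P_k|^2\Big)^{p/2}d\sigma<\infty .
\]
The sufficiency holds in every bounded $C^2$ domain.
\end{theorem}

\begin{proof}
Fix $r<\min(p_0,p,q)$. If $f\in A^s_\X$, then Theorems~\ref{thm:AB} and~\ref{thm:direct} and the boundedness of the maps \eqref{ops} give $(2^{ks}(f-\Pi_k))\in\X$. A fixed shift of the index gives the required degrees.

For the converse we need the following estimate, valid in any bounded $C^2$ domain.

\begin{lemma}\label{lm:bern}
If $N$ is large, $Q$ is a polynomial of degree at most $N$, $\zeta\in\dom$ and $|z-\zeta|\le3/N$, then $|Q(z)|\lesssim M_rQ(\zeta)$.
\end{lemma}

Assume \eqref{main}. Majorization by the Poisson integral shows that $P_k\to f$ locally uniformly in $\Om$. Put $Q_{k_0}=P_{k_0}$ and $Q_j=P_j-P_{j-1}$ for $j>k_0$, so that $f=\sum Q_j$ and $(2^{js}Q_j)\in\X$. Let $z\in\Lambda_k$ and $|z-\zeta|\le2^{1-k}$. We estimate $\nabla^mQ_j(z)$ by Cauchy's inequality. For $j\le k$ we use a ball of radius $2^{-j}$ and Lemma~\ref{lm:bern}. For $j>k$ we use a ball of radius $2^{-k-2}$ and \eqref{poisson}. This gives
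\[
g_k\lesssim\sum_{j\le k}2^{(j-k)m}M_rQ_j+\sum_{j>k}M_rQ_j .
\]
Since $0<s<m$, we get $(2^{ks}g_k)\in\X$ from \eqref{ops}. The assertion on $H^l_p$ follows from \eqref{HS}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:bern}]
For a fixed $t_0>0$, the ball of radius $2t_0$ about $\zeta_{-2t_0}$ lies in $\Om$. Let
\[
\gamma(u)=z+\big(t_0(u-1)-4/N\big)\nu(\zeta).
\]
For $|u|=1$ we have $\rho(\gamma(u))\le-1/N$ and $N|\gamma(u)-\zeta|\lesssim|1+N(u-1)|$. Take an integer $L\ge(2n-1)/r$. By \eqref{poisson}, the function $Q(\gamma(u))u^{-N}(1+N(u-1))^{-L}$ is $O(M_rQ(\zeta))$ on the unit circle. It is holomorphic and bounded for $|u|\ge1$. Apply the maximum principle at $u=1+4/(t_0N)$, where $\gamma(u)=z$.
\end{proof}

\subsection{The case $p=2$}

\begin{theorem}\label{thm:two}
For $\X=\ell^q(L^2)$, and in particular for $H^l_2(\Om)$, the conclusion of Theorem~\ref{thm:main} holds in every bounded $C^2$ domain satisfying {\rm(A)}.
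\end{theorem}

\begin{proof}
Only the necessity needs proof. Let $f\in A^s_\X$ and
\[
c_k=2^{-k(m-1/2)}\|\nabla^mf\|_{L^2(\Om_{-2^{-k-1}})}\lesssim2^{-k(m-1/2)}+\sum_{j\le k}2^{(j-k)(m-1/2)}\|g_j\|_2 .
\]
Then $(2^{ks}c_k)\in\ell^q$. Take a compactly supported $C^1$ vector field $Z$ equal to $\nabla\rho$ near $\dom$. For $z\in\Om_{t/2}$, let $\f_t(z)$ be the value at $z$ of the Taylor polynomial of $f$ of degree $m-1$ centred at $z-tZ(z)$. The derivative of this polynomial with respect to its centre telescopes, so
\[
|\dbar\f_t(z)|+t|\partial_t\f_t(z)|\lesssim t^m|\nabla^mf(z-tZ(z))| .
\]
On the pseudoconvex set $D_k=\{V<2^{-k-1}\}$, estimate \eqref{H1} gives a holomorphic $f_k$ with $\|f_k-\f_{2^{-k}}\|_{L^2(D_k)}\lesssim2^{-k/2}c_k$. It follows that $\|f_k-f_{k-1}\|_{L^2(D_k)}\lesssim2^{-k/2}c_k$. By (A) and the mean value inequality, holomorphic functions satisfy
\begin{equation}\label{trace}
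\|h\|_{H^2(\Om)}\lesssim\delta^{-1/2}\|h\|_{L^2(\{V<\delta/8\})}.
\end{equation}
Hence $f=f_{k_0}+\sum(f_j-f_{j-1})$ in $H^2$, and the $j$-th term has norm $O(c_j)$.

Now let $h$ be holomorphic and square integrable on $\{V<\delta\}$, and let $N\delta\ge1$. Mollify $V$ to obtain $W\ge V$ with $W\le V+\delta/8$ on $\Om_1$. Let $\theta$ be smooth and convex, zero on $(-\infty,1/4]$, linear near $+\infty$, and with $\theta''\ge1$ on $[1/3,1]$. Let $\beta$ be a cutoff equal to $1$ on $[0,1/2]$ and to $0$ beyond $3/4$. For
\[
\varphi=N\delta\,\theta(W/\delta)+\log(1+|z|^2)
\]
we have $|\dbar(\beta(W/\delta))|_\varphi\lesssim1$, and $\varphi\gtrsim N\delta$ on the support of this form. Also $\varphi\lesssim1$ on $\{V<\delta/8\}$. Correcting $\beta(W/\delta)h$ by means of \eqref{H2}, and using \eqref{trace}, we get a polynomial $P$ of degree $O(N)$ with
\[
\|h-P\|_{H^2}\lesssim e^{-cN\delta}\delta^{-1/2}\|h\|_{L^2(\{V<\delta\})}.
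\]
Apply this with $N=2^{k+1}$ to the terms of the series with $j\le k$. The total error is at most a constant times
\[
e^{-c2^k}+\sum_{j\le k}e^{-c2^{k-j}}c_j+\sum_{j>k}c_j .
\]
After multiplication by $2^{ks}$ this sequence is in $\ell^q$.
\end{proof}

\subsection{Pseudoconvexity and the Runge property are not enough}

\begin{theorem}\label{thm:worm}
There is a smooth pseudoconvex Runge domain $\Om\subset\C^2$ such that each space $A^s_\X(\Om)$ contains a function $f$ for which no polynomials with $\deg P_k\le2^k$ satisfy $\|f-P_k\|_{L^p(\dom)}=O(2^{-ks})$.
\end{theorem}

\begin{proof}
Let $\phi\ge0$ be smooth, even and convex, with zero set $[-1,1]$ and $\phi(3/2)>1$. On $\{z_1\ne0\}$ use the coordinates $z_1$ and $w=z_1z_2-3$, and put $x=\log|z_1|^2$. Define
\[
\Om=\big\{|w|^2-2|w|\cos(x-\arg w)+\phi(x)<0\big\}.
\]
In these coordinates $\Om$ is a worm domain of Diederich and Forn\ae ss \cite{DF77}, so it is smooth and pseudoconvex (see \cite[Section 6.4]{CS01}).

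For fixed $|w|$ the defining function is convex in $(x,\arg w)$ on the strip $|x-\arg w|\le\pi/2$. Hence the fibres of $w$ on $\overline\Om$ are connected. Also, $w(\overline\Om)$ meets each circle about $0$ in an arc, possibly empty, that misses the negative axis. So $w(\overline\Om)$ has connected complement. A function holomorphic near $\overline\Om$ is the uniform limit of its Fej\'er means in $\arg z_1$. As the fibres are connected, these means are finite sums $\sum z_1^jh_j(w)$ with $h_j$ holomorphic near $w(\overline\Om)$. Runge's theorem and the identity $z_1^{-1}=z_2/(w+3)$ show that $\Om$ is a Runge domain.

Let $\gamma=\pi/(\pi-1)$, choose $s<s'<\min(\gamma s,s+1)$, and put $f=w^{s'-1/p+i}$. We have $|w|\gtrsim|\rho|$ in $\Om$, so $g_k\lesssim2^{-km}(|w|+2^{-k})^{s'-1/p-m}$. Moreover $\sigma\{|w|<t\}\lesssim t$, because $\IM(e^{-ix}w)$ has nonzero tangential gradient where $w=0$. Hence $\|g_k\|_p\lesssim2^{-ks'}$ and $f\in A^s_\X$.

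Suppose that $\|f-P_k\|_p\lesssim2^{-ks}$. Let $\Sigma=\{0<|w|<c,\ |\arg w|<(\pi+1)/2\}$ with $c$ small. For $w\in\Sigma$ choose $x=\pm3/4$ according to the sign of $\arg w$. Each corresponding point $(z_1,w)$ is the centre of a polydisc in $\Om$, with radii $\asymp1$ and $\asymp|w|$, on which $|\rho|\asymp|w|$. The mean value inequality gives $|f-P_k|\lesssim2^{-ks}|w|^{-1/p}$ at these points. Averaging over $\arg z_1$, we obtain polynomials $R_k(w)$ of degree at most $2^k$ with
\[
|f(w)-R_k(w)|\lesssim2^{-ks}|w|^{-1/p},\qquad w\in\Sigma .
\]
Put $t_k=2^{-k/\gamma}$. Then $|R_{k+1}-R_k|\lesssim t_k^{\gamma s-1/p}$ on $t_k+\Sigma/2$. The exterior angle of $\Sigma$ at $0$ is $\pi-1$, so its exterior Green function is $O(|w|^\gamma)$. By the Bernstein--Walsh inequality, the same bound for $R_{k+1}-R_k$ holds on $|w|\le3t_k$. For an integer $L>\gamma s$ and small $t>0$, Cauchy's estimates give
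\[
|f^{(L)}(t)|\lesssim1+\sum_{t_k\ge t}t_k^{\gamma s-1/p-L}+t^{-L-1/p}\sum_{t_k<t}t_k^{\gamma s}\lesssim t^{\gamma s-1/p-L}.
\]
But $|f^{(L)}(t)|\asymp t^{s'-1/p-L}$ and $s'<\gamma s$, a contradiction.
\end{proof}

\section{Holomorphic approximation of the normal}\label{sec:normal}

It remains to prove condition (B) in Theorem~\ref{thm:AB}. The Runge property is not used here.

\subsection{Complex tangents of the lift}

Consider a hypersurface $\{r=0\}$ and a complexified tangent vector $Y$. Let $IY$ be the $(1,0)$-part of the image of $Y$ under the differential of $z\mapsto(z,[\partial r(z)])$. If the lift is parametrized as $x(t)$, $t\in\R^{2n-1}$, in a holomorphic chart, then $I$ is the complex square matrix $x'(t)$. We have $IY=0$ exactly when $Y$ is of type $(0,1)$ and $Y(\partial r)$ is proportional to $\partial r$. This means that $\overline Y$ is a null vector of the Levi form. For a finite set $S$ of real functions put
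\[
\Delta_S=\min_{|Y|=1}\Big(|IY|+\sum_{Q\in S}|YQ|\Big).
\]
Thus $\Delta_S=0$ exactly when a nonzero Levi null vector annihilates all $Q\in S$. In class (I) we have $\Delta_\emptyset\gtrsim1$. The next two lemmas give a substitute in class (II). By a \emph{differential polynomial} we mean a real polynomial in the real coordinates and in the derivatives of $r$.

\begin{lemma}\label{lm:univ}
Given $n$ and $T\ge2$, there is a finite set $\F$ of differential polynomials with the following property. Let $\{r<0\}$ be smooth and pseudoconvex near a boundary point $\zeta$, with $dr(\zeta)\ne0$. Suppose that no nonsingular holomorphic curve has order of contact greater than $T$ with $\{r=0\}$ at $\zeta$. Then $\Delta_S(\zeta)>0$ for $S=\{Q\in\F:Q(\zeta)=0\}$.
\end{lemma}

\begin{proof}
We use the Main Theorem and Section 2 of \cite{C84}; see also the account in \cite{BNZ}. Let $(m_1,\dots,m_n)$ be the multitype at $\zeta$. In coordinates realizing it (formal ones if $m_n=\infty$), the last axis has order of contact at least $m_n$. Hence $m_n\le T$.

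Let $e$ be the rank of the Levi form at $\zeta$. For pseudoconvex boundaries the commutator multitype equals the multitype. Catlin's construction therefore yields a \emph{boundary system} of $(1,0)$ fields $L_2,\dots,L_n$ and real functions $r_{e+2},\dots,r_n$, in the following way.
\begin{enumerate}
\item $L_2,\dots,L_{e+1}$ are any fields annihilating $r$ whose Levi matrix at $\zeta$ has nonzero determinant.
\item For $j\ge e+2$, the field $L_j$ is a section of the common kernel of the independent forms $\partial r$, $\partial\dbar r(\cdot,\overline L_i)$ with $2\le i\le e+1$, and $\partial r_i$ with $e+2\le i<j$. It is chosen together with a list $L^1,\dots,L^l$ of fields among $L_i,\overline L_i$, $i\le j$, that starts with $L_j$ or $\overline L_j$ and satisfies
\begin{equation}\label{list}
L^1\cdots L^{l-2}\,\partial r([L^{l-1},L^l])(\zeta)\ne0 .
\end{equation}
The list must be of an allowed pattern and of least possible weight. Once the earlier steps are fixed, both the allowed patterns and the weight depend only on the indices in the list.
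\item $r_j$ is the real or the imaginary part of the function in \eqref{list} with $L^1$ omitted. One has $r_j(\zeta)=0$, $L_jr_j(\zeta)\ne0$ and $l\le m_j\le T$.
\end{enumerate}
The fields $L_{e+2},\dots,L_n$ span the Levi null space at $\zeta$, and the matrix $(L_ir_j(\zeta))_{i,j\ge e+2}$ is triangular and invertible. So no nonzero null vector annihilates all the $r_j$.

We show that finitely many formulas suffice for the $r_j$. At each step, write the new fields as orthogonal projections of ambient fields onto the kernel in question. The projection is rational in the coefficients of the forms and their conjugates, with a Gram determinant as denominator. Fix the pattern of a minimizing list. The only remaining requirement is \eqref{list}, or the nonvanishing of the determinant in step 1.

This requirement involves only the $T$-jets of the ambient fields at $\zeta$. So we may take their components to be polynomials in $z,\bar z$ of degree at most $T$. The requirement then says that a certain nonzero polynomial in the real and imaginary parts of their coefficients does not vanish. That polynomial has degree at most $T$ in each variable, so it is nonzero at some point with all coordinates in $\{0,1,\dots,T\}$.

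Thus there are finitely many choices of ranks, patterns and ambient fields, depending only on $n$ and $T$. Each $r_j$ is a quotient of two differential polynomials from a fixed finite set, with denominator nonzero at $\zeta$. Let $\F$ be the set of numerators.
\end{proof}

Smooth functions need not satisfy a \L ojasiewicz inequality. We therefore apply that inequality in a space of jets.

\begin{lemma}\label{lm:loj}
For $\Om$ of class {\rm(II)} there are a finite family $\F$ of smooth real functions on $\dom$ and a number $K$ such that, for every $S\subset\F$,
\begin{equation}\label{loj}
\prod_{Q\in\F\setminus S}|Q|^K\lesssim\sum_{Q\in S}|Q|+\Delta_S\qquad\text{on }\dom .
\end{equation}
\end{lemma}

\begin{proof}
Take $T$ from \eqref{catlin} and $\F$ from Lemma~\ref{lm:univ}. Let $\gamma$ be a holomorphic map of the closed unit disc into $\{|\rho|<\delta\}$. Green's formula for $\lambda_\delta\circ\gamma$ and the subharmonicity of $|\gamma'|^2$ give $|\gamma'(0)|^T\lesssim\delta$.

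Fix an integer $D>T$ that exceeds the orders of all $Q\in\F$. For $\zeta\in\dom$, let $\rho_\zeta$ be the Taylor polynomial of $\rho$ at $\zeta$ of degree $2D$, plus $|z-\zeta|^{2D}$. Suppose that $\rho_\zeta(z)=0$, $\scp{\partial\rho_\zeta(z)}Y=0$ and $|Y|=1$, and put $t=|z-\zeta|$. Then $|\rho(z)|+|\scp{\partial\rho(z)}Y|\lesssim t^{2D-1}$. By \eqref{levi},
\[
\Lv\rho_\zeta(Y)\ge Dt^{2D-2}-Ct^{2D-1}\ge0\qquad\text{for }t<t_0,
\]
with $t_0$ independent of $\zeta$.

Let $\mathcal J$ be the set of pairs $(\zeta,r)$, where $\zeta\in\C^n$ and $r$ is a real polynomial of degree at most $2D$, such that:
\begin{itemize}
\item $r(\zeta)=0$, and $|\zeta|$ and the coefficients of $r$ are at most $C_0$ in modulus;
\item in the ball $|z-\zeta|<t_0$ we have $|\nabla r|\ge1/2$, and the Levi form of $\{r=0\}$ is nonnegative;
\item every holomorphic polynomial curve $\gamma$ of degree at most $T$ with $\gamma(0)=\zeta$ satisfies
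\[
|\gamma'(0)|^T\le C_0\max_{|u|\le1}\big(|r(\gamma(u))|+|\gamma(u)-\zeta|^{2D}\big).
\]
\end{itemize}
If $t_0$ is small and $C_0$ is large, all pairs $(\zeta,\rho_\zeta)$ belong to $\mathcal J$. Here the last condition follows from the first paragraph for small discs, and from Cauchy's estimate for the others. The three conditions are preserved under limits, so $\mathcal J$ is compact. It is semialgebraic by the Tarski--Seidenberg theorem.

Each pair in $\mathcal J$ satisfies the hypotheses of Lemma~\ref{lm:univ}. Indeed, suppose a nonsingular curve had contact greater than $T$, and let $\gamma$ be its Taylor polynomial of degree $T$. The last condition for $\gamma(tu)$ would give $t^T\lesssim t^{T+1}$ as $t\to0$.

Evaluated at $\zeta$, the quantities $Q$ and $\Delta_S$ are continuous semialgebraic functions on $\mathcal J$. By Lemma~\ref{lm:univ}, wherever $\sum_S|Q|+\Delta_S$ vanishes, some $Q\notin S$ vanishes too. The \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR} now gives \eqref{loj} on $\mathcal J$. Finally, $\rho$ and $\rho_\zeta$ have the same jet of order $2D-1$ at $\zeta$. So \eqref{loj} holds on $\dom$ for the functions obtained by substituting $r=\rho$.
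\end{proof}

\subsection{Strictly pseudoconvex domains and domains of finite type}

\begin{lemma}\label{lm:approx}
Let $\Om$ be of class {\rm(I)} or {\rm(II)}. For every Lipschitz function $a$ on $\Gamma$ there is an admissible $u$ with $|u-a|\le\eps$ on $\Gamma$.
\end{lemma}

\begin{proof}
We identify $\Gamma$ with $\dom$, and in this proof $d=2n-1$. Take $\F$ from Lemma~\ref{lm:loj} in class (II), and $\F=\emptyset$ in class (I). At each point let $h_1\le\dots\le h_{j_0}$ be the numbers $|Q|$, $Q\in\F$, in increasing order. Put $h_0=0$ and $h_{j_0+1}=1$. All these functions are Lipschitz. We prove the following statement by induction.
\begin{itemize}
\item[$(\mathrm C_j)$] If $|a|\le1$, $\operatorname{Lip}a\le1/\eps$, and $a=0$ on $\{h_j<\eps\}$, then $|u-a|\le\eps$ on $\Gamma$ for some $u$ that is admissible uniformly in $a$.
\end{itemize}
Statement $(\mathrm C_0)$ is trivial, and $(\mathrm C_{j_0+1})$ implies the lemma. Once $(\mathrm C_j)$ is known, it also holds with $\eps$ replaced by any fixed power of $\eps$.

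Assume $(\mathrm C_j)$ and let $a$ be as in $(\mathrm C_{j+1})$. We use scales $\eps\gg\eps_1\gg\eps_2\gg\eps_3$, each a sufficiently high fixed power of the preceding one. A partition of unity splits $a$ into $O(\eps_1^{-d})$ pieces, with supports of diameter at most $\eps_1$ and Lipschitz constants $O(1/\eps_1)$. It suffices to approximate one piece, again called $a$, within $O(\eps_1^{d+1})$.

If $h_j\ge\eps_1$ on its support, we use $(\mathrm C_j)$. Otherwise the support contains a point $x_0$ with $h_j(x_0)<\eps_1$ and $h_{j+1}(x_0)\ge\eps$. Let $S$ consist of the $j$ functions of $\F$ that are smallest in modulus at $x_0$. By \eqref{loj}, $\Delta_S(x_0)\ge\eps^{K_1}$, where $K_1$ depends only on $\Om$.

\emph{A totally real manifold near $x_0$.} In a chart from a fixed finite holomorphic atlas, parametrize $\Gamma$ as $x(t)$ with $x(0)=x_0$. Append to the matrix $x'(0)$ the rows $dQ(x_0)$, $Q\in S$. The resulting matrix has a $d\times d$ minor of modulus $\gtrsim\eps^{K_1d}$. Up to sign, each such minor is a coefficient of $\det(x'(0)+\sum_Sc_Q\,dQ(x_0))$, viewed as a polynomial in the columns $c_Q\in\C^d$. Hence we can choose $|c_Q|\le1$ so that
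\[
\Phi(t)=x(t)+\sum_{Q\in S}Q(x(t))\,c_Q\qquad\text{satisfies}\qquad\|\Phi'(0)^{-1}\|\lesssim\eps^{-K_1d}.
\]
Put $y(x)=\Phi'(0)^{-1}(x-\Phi(0))$ and $Z(t)=y(\Phi(t))$. Then $Z(0)=0$, and $Z'-\mathrm{Id}=o(1)$ for $|t|\le2\sqrt{\eps_1}$. In class (II) this follows from the bound on $\Phi''$. In class (I) it follows from $\|\Phi'(0)^{-1}\|\lesssim1$ and the uniform continuity of $x'$. Multiplying $Z(t)-t$ by a cutoff, we extend $Z$ from the ball $|t|\le\sqrt{\eps_1}$ to $\R^d$, so that $\|Z'-\mathrm{Id}\|\le1/4$ and $Z(t)=t$ for large $t$.

\emph{A Gaussian integral.} Extend $a(x(t))$ by zero and define the holomorphic function
\[
G(x)=(\pi\eps_2^2)^{-d/2}\int_{\R^d}a(x(t))\exp\Big(-\frac{\scp{y(x)-Z(t)}{y(x)-Z(t)}}{\eps_2^2}\Big)\det Z'(t)\,dt .
\]
Without the factor $a$ this expression equals $1$, since by Stokes' theorem $Z(\R^d)$ may be replaced by $\R^d$. Suppose that $|y(x)-Z(t_*)|\le\eps_2$ and $|t_*|\le\sqrt{\eps_1}$. Then the exponential is $O(\exp(-|t-t_*|^2/(4\eps_2^2)))$. Therefore
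\begin{equation}\label{gauss}
G(x)=a(x(t_*))+O(\eps_2/\eps_1),\qquad\text{and}\qquad G(x)=O(\eps^\infty)\ \text{ if }|t_*|\ge C\eps_1 .
\end{equation}
For $|t|\le\sqrt{\eps_1}$ the functions in $S$ are still the $j$ smallest, so $|\Phi(t)-x(t)|\lesssim h_j(x(t))$. Hence \eqref{gauss} applies whenever $h_j(x(t_*))\le2\eps_3$ and $|x-x(t_*)|\le\eps_3$.

\emph{The cutoff.} Let $\beta=\min(1,\max(0,h_j/\eps_3-1))$. By $(\mathrm C_j)$ there is an admissible $\tilde\beta$ with $|\tilde\beta-\beta|\le\eps_3$ on $\Gamma$. On a ball about $x\in\Gamma$ whose radius is a high power of $\eps$, we have $|\tilde\beta-\beta(x)|\le2\eps_3$. The Taylor polynomials of $\chi$ at the real point $3\beta(x)$ are holomorphic. It follows that $\psi=\chi(3\tilde\beta)$ is admissible. Moreover $\psi$ vanishes on this ball if $h_j(x)\ge2\eps_3$.

Put $u_1=\psi G$ within distance $\eps_1^{2/3}$ of $x_0$, and $u_1=0$ elsewhere. On each of the small balls meeting this region, either $\psi=0$ or \eqref{gauss} applies. On those meeting its boundary, $\psi G=O(\eps^\infty)$. Thus $u_1$ is admissible, and
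\[
u_1=a\chi(3\beta)+O(\eps_2/\eps_1)\qquad\text{on }\Gamma .
\]
The remainder $a(1-\chi(3\beta))$ is bounded, has Lipschitz constant $O(1/\eps_3)$, and vanishes on $\{h_j\le\eps_3\}$. By $(\mathrm C_j)$ it is within $\eps_3$ of an admissible function. This proves $(\mathrm C_{j+1})$.
\end{proof}

\subsection{Convex domains}

Here $\Gamma$ may contain analytic discs, so we cannot approximate every function. For the normal we use a weighted Bergman projection.

\begin{lemma}\label{lm:berg}
There is an integer $b=b(n)$ with the following property. Every bounded convex domain $D\subset\C^n$ has a weighted Bergman projection $\mathcal P$ such that, for bounded $u$ and $z\in D$,
\[
|\mathcal Pu(z)|\le C(n)\sup_{\zeta\in D}|u(\zeta)|\big(1+1/t(z,\zeta)\big)^b,\qquad t(z,\zeta)=\sup\{t:z+t(z-\zeta)\in D\}.
\]
\end{lemma}

\begin{proof}
Constants in this proof depend only on $n$. By \cite[Theorem 2.5.1 and Proposition 2.3.2]{NN94}, there is a smooth convex function $\psi$ on $D$, the universal barrier, such that
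\[
\psi''(z)[Y,Y]^{1/2}\asymp\inf\{1/t:t>0,\ z\pm tY\in D\},\qquad\psi(z)-\psi(\zeta)\le C\log\big(1+1/t(z,\zeta)\big).
\]
Let $|Y|_z^2$ be the value of $\Lv\psi(Y)$ at $z$, that is, $(\psi''(z)[Y,Y]+\psi''(z)[iY,iY])/4$. If $z+t(z-\zeta)\in D$ and $\zeta\pm Y\in D$, then $z\pm\frac t{1+t}Y\in D$ by convexity. Taking $t\asymp1/|\zeta-z|_z$, we get
\[
|Y|_z\lesssim(1+|\zeta-z|_z)\,|Y|_\zeta .
\]
Fix $z$ and put $\theta(\zeta)=(n+1)\log(1+|\zeta-z|_z^2)$. The last inequality gives $\Lv\theta(Y)+|\scp{\partial\theta}Y|^2\lesssim\Lv\psi(Y)$. Let $\varphi=C_1\psi$ with $C_1=C_1(n)$ large. Then $\varphi-\theta$ is strictly plurisubharmonic and $|\dbar\theta|_{\varphi-\theta}\le1/2$.

Let $\mathcal P$ be the Bergman projection of $L^2(D,e^{-\varphi})$, and let $h=\mathcal Pu$. In $L^2(D,e^{\theta-\varphi})$ the functions $e^{-\theta}h$ and $e^{-\theta}u$ have the same holomorphic projection. By \eqref{H2}, the distance from $e^{-\theta}h$ to this projection is at most half the norm of $e^{-\theta}h$. Hence
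\[
\int_D|h|^2e^{-\theta-\varphi}d\mu\le4\int_D|u|^2e^{-\theta-\varphi}d\mu .
\]
For small $c$ the ellipsoid $E=\{|\zeta-z|_z<c\}$ lies in $D$ together with its double, so $\varphi\le\varphi(z)+C$ on $E$. Also $\int_{\C^n}e^{-\theta}d\mu\asymp\mu(E)$. The mean value inequality on $E$ gives $|h(z)|^2e^{-\varphi(z)}\lesssim\sup|u|^2e^{-\varphi}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lm:convex}
Domains of class {\rm(III)} satisfy {\rm(B)}.
\end{lemma}

\begin{proof}
Assume that $0\in\Om$, and let $\mathfrak m$ be the Minkowski functional of $\Om$. Extend the normal to $\C^n\setminus\{0\}$ as $\nu=\nabla\mathfrak m/|\nabla\mathfrak m|$. Apply Lemma~\ref{lm:berg} to $D=(1+\eps)\Om$, and put
\[
G_{z,\xi}(\zeta)=\left(\frac{2\eps\scp\xi z}{\scp\xi{(1+2\eps)z-\zeta}}\right)^{b+1},\qquad v(z,[\xi])=\mathcal P(\nu G_{z,\xi})(z).
\]
Let $(z,[\xi])$ lie in the $\eps^2$-neighbourhood of $\Gamma$, with $|\xi|=1$, and let $\zeta\in D$. By convexity, $|\scp\xi{(1+2\eps)z-\zeta}|\gtrsim\eps$ and $t(z,\zeta)\gtrsim\eps$. So $v$ is holomorphic and $O(\eps^{-b})$ in this neighbourhood, and is therefore admissible.

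Now let $z\in\dom$ and $\xi=\overline{\nu(z)}$. Since $G_{z,\xi}$ is holomorphic and $G_{z,\xi}(z)=1$,
\begin{equation}\label{diff}
v(\hat z)-\nu(z)=\mathcal P\big((\nu-\nu(z))G_{z,\xi}\big)(z).
\end{equation}
Let $\ell(\zeta)=\RE\scp\xi\zeta/\RE\scp\xi z$. This is the differential of $\mathfrak m$ at $z$, so $g=\mathfrak m-\ell$ is convex and nonnegative, and $g(z)=0$. Fix $\zeta\in D$ and put $y=(1+2\eps-\ell(\zeta))/\eps\ge1$. Then $g(\zeta)\le\eps y$, and
\begin{equation}\label{cap}
|G_{z,\xi}(\zeta)|\lesssim y^{-b-1},\qquad|\nu(\zeta)-\nu(z)|\lesssim(\eps y)^{1/2}.
\end{equation}
The last bound is trivial if $\eps y>1/2$. Otherwise $\mathfrak m(\zeta)\ge1/2$, and it follows from the inequality $|\nabla g|^2\lesssim g$ for nonnegative functions with bounded second derivatives.

It remains to bound $t(z,\zeta)$ from below. The convex function $\gamma(t)=g(z+t(\zeta-z))$ satisfies $0\le\gamma(t)\le t\eps y$ on $[0,1]$. So $0\le\gamma\le\eps$ on $[0,t_1]$, where $t_1=\eps^{1/(4b)}/y$. On $[-t_1,t_1]$ it differs by $O(\eps)$ from its Taylor polynomial of degree $4b-1$. A polynomial of fixed degree that is $O(\eps)$ on $[0,t_1]$ is $O(\eps)$ on $[-t_1,t_1]$. Hence $\gamma(-t_1)\le C\eps$. By convexity, for a small constant $c$ and $t=ct_1$,
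\[
\mathfrak m\big(z+t(z-\zeta)\big)=\gamma(-t)+1+t(1-\ell(\zeta))\le1+cC\eps+t\eps y<1+\eps .
\]
Thus $t(z,\zeta)\gtrsim\eps^{1/(4b)}/y$. Lemma~\ref{lm:berg}, \eqref{diff} and \eqref{cap} give
\[
|v(\hat z)-\nu(z)|\lesssim\sup_{y\ge1}\,(\eps y)^{1/2}y^{-b-1}\,y^b\eps^{-1/4}=\eps^{1/4}.
\]
Replacing $\eps$ by $\eps^5$, we obtain (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AB}]
Condition (A) is Lemma~\ref{lm:A}. Condition (B) follows from Lemma~\ref{lm:approx}, applied to the components of $\nu$, and from Lemma~\ref{lm:convex}.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lm:convex} uses only $4b(n)$ derivatives of the boundary. So Theorem~\ref{thm:main} holds for all bounded convex domains of a finite smoothness that depends only on the dimension.
\end{remark}

\end{document}
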